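\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\newenvironment{Proof}[1][\unskip]{\begin{trivlist}\item[]{\bf Proof #1. }}{\hspace*{\fill}$\square$\end{trivlist}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\begin{center}
{\LARGE\bf Spikes in nonlocally coupled systems via Cramer's rule}\\[0.15in]
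{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Scheel and Tao that localized spikes emerge from transcritical bifurcations in nonlocally coupled systems on $\R^n$, $n<6$, for symmetric kernels with finite second moments. We invert the linearization at the trivial state and apply the contraction principle once, to the full system. No normal form, Lyapunov--Schmidt reduction, or preconditioning is needed. The main step is an application of Cramer's rule, which shows that the rescaled inverse converges in norm to a scalar elliptic resolvent times a matrix of rank one. The same formula bounds the transverse components of the spike.
\end{abstract}

\section{Introduction}\label{s:1}

On scales much longer than the range of interaction, nonlocal coupling should be hard to tell apart from diffusion. Near a bifurcation from a constant state, such a separation of scales arises by itself, because small localized solutions are wide. Scheel and Tao \cite{ST} turned this expectation into a theorem for systems
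\begin{equation}\label{system}
U+\K*U=\Nl(U;\mu),\qquad U(x)\in\R^k,\quad x\in\R^n,
\end{equation}
with a matrix-valued kernel $\K$ and a small parameter $\mu$. The purpose of this note is to prove their theorem in a simpler way. We review earlier approaches in Section \ref{s:mot}, list the hypotheses in Section \ref{s:set}, and state the result in Section \ref{s:res}.

\subsection{Motivation}\label{s:mot}

\paragraph{Spatial dynamics --- center manifolds.}
For reaction-diffusion systems, small radial spikes can be found on center manifolds, with the radius in the role of time \cite{Srad}. Center manifolds also exist for nonlocal equations when $n=1$ and the kernel decays exponentially \cite{FS}. Neither result covers \eqref{system} in higher dimensions or with algebraic tails.

\paragraph{Nonlocal systems --- reduction to a scalar equation.}
The only proof known to us in this generality is the one in \cite{ST}. It brings the linear part to block-diagonal form with a pseudo-differential operator, eliminates $k-1$ components by a first Newton iteration, and estimates the resulting implicit function and its derivative. The remaining scalar equation is then preconditioned by an operator that loses two derivatives and solved by a second Newton iteration.

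\paragraph{Scalar equations --- inverting the linear part.}
For $k=n=1$ there is a shorter route, due to Friesecke and Pego \cite{FP} for lattice waves and to Stefanov and Wright \cite{SW} for Whitham-type equations. One inverts the linear part, shows that the rescaled inverse converges in norm, and perturbs from the limit. We take this strategy from them. The multiplier estimate in \cite{SW} concerns a real, even, scalar symbol, of class $\mathscr{C}^{3,1}$ near a strict global maximum at the origin, and it comes with a rate. See also \cite{CH} for a corrector argument in vector-valued lattices, and \cite{PSSZ} for norm resolvent convergence of scalar, symmetric operators of convolution type.

In \eqref{system}, the symbol is a complex matrix that need only be $\mathscr{C}^2$. It need not be Hermitian, and its zero eigenvalue need not be algebraically simple. Our contribution is the observation that the scalar strategy nevertheless applies to the whole system at once. The classical formula for the adjugate of a matrix of corank one gives the necessary estimate in a few lines, and makes any reduction to a scalar equation unnecessary.

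\subsection{Setup --- diffusive kernels and transcritical nonlinearities}\label{s:set}

We use the assumptions of \cite{ST}, with less smoothness for $\Nl$.

\paragraph{The coupling.}
\begin{Hypothesis}{(L)} The kernel $\K:\R^n\to\R^{k\times k}$ has the following properties.
\begin{enumerate}
\item $(1+|x|^2)\K\in L^1$.
\item $\K(\gamma x)=\K(x)$ for all $\gamma$ in a group $\Gamma\subset\mathbf{O}(n)$ whose only common fixed vector is $0$.
\item $A_0:=I_k+\int\K$ has rank $k-1$, with $\ker A_0=\mathrm{span}\,\e$ and $\ker A_0^T=\mathrm{span}\,\e^*$.
\item The matrix $S$ with entries $S_{ij}=\int x_ix_j\langle\e^*,\K(x)\e\rangle\,\rmd x$ is positive definite.
\item $I_k+\widehat\K(\eta)$ is invertible for every $\eta\neq0$.
\end{enumerate}
\end{Hypothesis}
Set $T_0=\sqrt2\,S^{-1/2}$ and $q(\xi)=\frac12\langle S\xi,\xi\rangle$. By (ii), both $S$ and $T_0$ commute with $\Gamma$. Also, the first moment of each entry of $\K$ is a vector fixed by $\Gamma$, and therefore vanishes.

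\paragraph{The nonlinearity.} Fix $\ell>n/2$.
\begin{Hypothesis}{(TC)} The map $\Nl:\R^k\times\R\to\R^k$ is of class $\mathscr{C}^{\lceil\ell\rceil+1}$, with $\Nl(0;\mu)=0$ for all $\mu$, $D_U\Nl(0;0)=0$, and
\[
\alpha:=\langle\e^*,D_{\mu,U}\Nl(0;0)\e\rangle\neq0,\qquad
\beta:=\tfrac12\langle\e^*,D_{U,U}\Nl(0;0)[\e,\e]\rangle\neq0.
\]
\end{Hypothesis}

\subsection{Bifurcation of spikes --- main result}\label{s:res}

Let $u_*$ be the ground state, that is, the positive, radial, decaying solution of
\begin{equation}\label{e:gs}
\Delta u-u+u^2=0,\qquad x\in\R^n.
\end{equation}

\begin{Theorem}[bifurcation of spikes]\label{t:main}
Let $n<6$ and $\ell>n/2$, and assume (L) and (TC). There is $\mu_0>0$ such that, whenever $0<\alpha\mu<\mu_0$, the system \eqref{system} has a nonzero, $\Gamma$-invariant solution $U_*(\cdot;\mu)\in H^\ell(\R^n,\R^k)$ of the form
\begin{equation}\label{expan}
U_*(x;\mu)=-\alpha\beta^{-1}\mu\,\big[u_*(\eps T_0x)+w(\eps x;\mu)\big]\e+u_\perp(x;\mu),\qquad \eps=\sqrt{\alpha\mu}.
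\end{equation}
Here $\langle u_\perp,\e\rangle=0$ and, as $\mu\to0$,
\begin{equation}\label{e:est}
\|w(\cdot;\mu)\|_{H^\ell}\to0,\qquad \|u_\perp(\cdot/\eps;\mu)\|_{H^\ell}=\rmO(\mu^2).
\end{equation}
\end{Theorem}

This is \cite[Thm.~1]{ST}, where $\Nl$ is taken to be of class $\mathscr{C}^{\ell+3}$.

\begin{Remark}[the norm of $u_\perp$]\label{r:norm}
Both norms in \eqref{e:est} refer to the long-wave variable $y=\eps x$. The statement in \cite{ST} reads $\|u_\perp\|_{H^\ell}=\rmO(\mu^2)$, and the estimate behind it, \cite[Lem.~3.1]{ST}, is in the long-wave variable as well. In the variable $x$, \eqref{e:est} gives
\[
\|u_\perp\|_{L^\infty}=\rmO(\mu^2),\qquad \|\partial_x^\sigma u_\perp\|_{L^2}=\rmO\big(|\mu|^{2+|\sigma|/2-n/4}\big),\quad |\sigma|\le\ell.
\]
A bound $\rmO(\mu^2)$ for the $H^\ell$-norm in $x$ is false in general; see Section \ref{s:app}.
\end{Remark}

Like \cite{ST}, we quote two standard facts, neither of which involves nonlocal equations.

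\begin{itemize}
\item[(GS)] \emph{Ground states} \cite{BL,Kw,We}, \cite[Lem.~2.1]{CGNT}. For $n<6$, the ground state $u_*$ exists, is unique, and decays exponentially with all its derivatives. The kernel of $-\Delta+1-2u_*$ in $H^2(\R^n)$ is spanned by $\partial_1u_*,\dots,\partial_nu_*$.
\item[(M)] \emph{Moser estimates} \cite[Ch.~13, \S3]{Ta}. For integers $\ell>n/2$, the space $H^\ell$ embeds into $L^\infty$ and $\|uv\|_{H^\ell}\le C\|u\|_{H^\ell}\|v\|_{H^\ell}$. For each $R>0$ there are $C$ and $R'$ such that
\[
\|F(V)\|_{H^\ell}\le C\|F\|_{\mathscr{C}^\ell(\{|z|\le R'\})}
\]
for all $F\in\mathscr{C}^\ell(\R^k)$ with $F(0)=0$ and all $V$ with $\|V\|_{H^\ell}\le R$.
\end{itemize}

\paragraph{Outline.} Section \ref{s:2} rewrites \eqref{system} as a fixed point equation with a regular limit at $\eps=0$, and Section \ref{s:3} solves it. An example follows in Section \ref{s:app}, and some comments in Section \ref{s:d}.

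\paragraph{Notation.} It suffices to prove the theorem with $\lceil\ell\rceil$ in place of $\ell$, so $\ell$ is an integer from now on. We write $X$ for the closed subspace of $\Gamma$-invariant functions in $H^\ell(\R^n,\R^k)$, and $\|\cdot\|$ for its norm. The Fourier transform is $\widehat f(\xi)=\int f(x)\mathrm{e}^{-\mathrm{i}\langle\xi,x\rangle}\rmd x$, and $m(D)$ is the multiplier with symbol $m(\xi)$. If $m$ is a bounded matrix symbol with $m(-\xi)=\overline{m(\xi)}$ and $m(\gamma\xi)=m(\xi)$ for $\gamma\in\Gamma$, then $m(D)$ acts on $X$ with norm at most $\sup|m|$, by Plancherel's theorem. All symbols below have these two symmetries. Finally, $E=\e\,(\e^*)^T$, and $\Pi$ is the orthogonal projection of $\R^k$ onto $\e^\perp$, so that $\Pi E=0$.

\section{Scalings and the long-wave limit}\label{s:2}

Throughout, $\mu=\eps^2/\alpha$ with $\eps>0$ small. We treat the linear part in Section \ref{s:2.1} and the nonlinear part in Section \ref{s:2.2}.

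\subsection{Inverting the linear part}\label{s:2.1}

The linearization of \eqref{system} at $U=0$ has the symbol
\[
A(\eta;\mu)=I_k+\widehat\K(\eta)-D_U\Nl(0;\mu).
\]
We compare its rescaled inverse with a symbol of rank one,
\[
G_\eps(\xi):=-\eps^2A(\eps\xi;\mu)^{-1},\qquad G_0(\xi):=\frac{E}{1+q(\xi)}.
\]

\begin{Lemma}\label{l:lin}
For small $\eps>0$, the matrix $A(\eta;\mu)$ is invertible for all $\eta\in\R^n$. As $\eps\to0$,
\[
\sup_\xi|G_\eps(\xi)-G_0(\xi)|\to0,\qquad \sup_\xi|\Pi G_\eps(\xi)|=\rmO(\eps^2).
\]
\end{Lemma}

\begin{Proof}
Put $\eta=\eps\xi$, $A=A(\eta;\mu)$, and $r=q(\eta)+\alpha\mu=\eps^2(1+q(\xi))$. Note that $r$ is comparable to $|\eta|^2+|\mu|$. We claim that $A$ is invertible and that, uniformly in $\eta$ and small $\eps$,
\begin{equation}\label{e:key}
-A^{-1}=\frac{\theta}{r}\,E+\rmO(1),
\end{equation}
where $\theta=\theta(\eta;\mu)$ is a scalar with $|\theta|\le2$ and $\theta\to1$ as $r\to0$.

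\emph{Small $r$.} The function $\widehat\K$ is $\mathscr{C}^2$, and its gradient at $0$ vanishes with the first moments. Taylor's theorem and the definitions of $S$ and $\alpha$ give
\[
A-A_0=\rmO(r),\qquad \langle\e^*,(A-A_0)\e\rangle=-r+\rmo(r).
\]
Since $A_0$ has rank $k-1$, its adjugate is nonzero and is annihilated by $A_0$ from both sides. Hence $\adj A_0=cE$ with $c\ne0$. The adjugate and the determinant are polynomials in the matrix entries, and the derivative of $\det$ at $A_0$ is $M\mapsto\operatorname{tr}\big((\adj A_0)M\big)=c\langle\e^*,M\e\rangle$. Therefore
\[
\adj A=cE+\rmO(r),\qquad \det A=-cr\,(1+\rmo(1)).
\]
For $r\le r_0$, with $r_0>0$ small and fixed, Cramer's rule $A^{-1}=\adj A/\det A$ now yields \eqref{e:key} with $\theta=-cr/\det A$.

\emph{Large $r$.} If $r>r_0$ and $\eps^2\le r_0/2$, then $q(\eta)\ge r_0/2$. On this closed set of $\eta$, the matrix $I_k+\widehat\K(\eta)$ is continuous, invertible by (L)(v), and tends to $I_k$ at infinity by the Riemann--Lebesgue lemma. Its inverse is thus bounded. Since $D_U\Nl(0;\mu)\to0$, also $A^{-1}$ exists and is bounded for small $\eps$. So \eqref{e:key} holds here with $\theta=1$.

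Multiplying \eqref{e:key} by $\eps^2$, we obtain, uniformly in $\xi$,
\begin{equation}\label{e:key2}
G_\eps=\theta\,G_0+\rmO(\eps^2).
\end{equation}
The second assertion follows since $\Pi G_0=0$. For the first, note that $\theta\to1$ uniformly where $r\le\eps$, while $|G_0|=|E|\eps^2/r\le|E|\eps$ where $r>\eps$.
\end{Proof}

\subsection{Rescaling the nonlinearity}\label{s:2.2}

Set $U(x)=sV(\eps x)$ with $s=-\eps^2/\beta=-\alpha\beta^{-1}\mu$, and define, for $z\in\R^k$,
\[
f_\eps(z)=\frac{\Nl(sz;\mu)-sD_U\Nl(0;\mu)z}{\beta s^2},\qquad f_0(z)=\frac1{2\beta}D_{U,U}\Nl(0;0)[z,z].
\]
Subtracting $D_U\Nl(0;\mu)U$ from both sides of \eqref{system} and dividing by $s$ gives $A(\eps D;\mu)V=-\eps^2f_\eps(V)$. By Lemma \ref{l:lin}, this is equivalent to
\begin{equation}\label{e:fp}
V=G_\eps(D)f_\eps(V).
\end{equation}

\begin{Lemma}\label{l:nl}
The superposition operators $f_0$ and $f_\eps$ map $X$ into itself. On each ball of $X$, the map $f_0$ is Lipschitz, and the Lipschitz constant of $f_\eps-f_0$ tends to zero as $\eps\to0$.
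\end{Lemma}

\begin{Proof}
Superposition preserves $\Gamma$-invariance, and the claims for the quadratic map $f_0$ follow from the product estimate in (M). The function $g=f_\eps-f_0$ satisfies $g(0)=0$, $Dg(0)=0$, and
\[
D^2g(z)=\beta^{-1}\big(D_{U,U}\Nl(sz;\mu)-D_{U,U}\Nl(0;0)\big).
\]
Each further derivative produces a factor $s$, so $Dg\to0$ in $\mathscr{C}^\ell$ on bounded subsets of $\R^k$. For $\|V\|,\|W\|\le R$, the mean value formula and (M), applied to the entries of $Dg$, give
\[
\|g(V)-g(W)\|\le C\sup_{0\le t\le1}\|Dg(W+t(V-W))\|_{H^\ell}\,\|V-W\|=\rmo(1)\,\|V-W\|.
\]
The case $W=0$ shows that $g(V)\in X$.
\end{Proof}

\section{Leading-order ansatz and correction}\label{s:3}

We exhibit a nondegenerate solution of \eqref{e:fp} at $\eps=0$ in Section \ref{s:3.1}, and continue it to $\eps>0$ in Section \ref{s:3.2}.

\subsection{The limiting equation}\label{s:3.1}

At $\eps=0$, equation \eqref{e:fp} reads $V=\B[V,V]$, with the bounded, symmetric bilinear map
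\[
\B[V,W]=\frac1{2\beta}\,G_0(D)\big(D_{U,U}\Nl(0;0)[V,W]\big)
\]
on $X$. Every value of $\B$ is a scalar function times $\e$. By the definition of $\beta$,
\begin{equation}\label{e:B}
\B[u\e,v\e]=\big((1+q(D))^{-1}(uv)\big)\,\e.
\end{equation}
Let $v_*(y)=u_*(T_0y)$ and $V_*=v_*\e$. Since $u_*$ is radial and $T_0$ commutes with $\Gamma$, we have $V_*\in X$.

\begin{Lemma}\label{l:nd}
We have $V_*=\B[V_*,V_*]$, and $\cL=\mathrm{id}-2\B[V_*,\cdot\,]$ is an isomorphism of $X$.
\end{Lemma}

\begin{Proof}
Since $T_0ST_0=2I_n$, the substitution $u\mapsto u\circ T_0$ turns $-\Delta$ into $q(D)$. Thus $(1+q(D))v_*=v_*^2$, which is the first claim by \eqref{e:B}.

As $v_*$ and its derivatives decay, multiplication by $v_*$ is compact from $H^\ell$ to $H^{\ell-1}$, by Rellich's theorem. The multiplier $G_0(D)$ gains two derivatives, so $\B[V_*,\cdot\,]$ is compact on $X$. By the Fredholm alternative, it remains to show that $\cL$ is injective.

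If $\cL h=0$, then $h=2\B[V_*,h]=\phi\,\e$ with a $\Gamma$-invariant scalar function $\phi\in H^2$, and \eqref{e:B} gives $(1+q(D)-2v_*)\phi=0$. By (GS), $\phi=\langle a,\nabla v_*\rangle$ for some $a\in\R^n$. From $\nabla v_*(\gamma y)=\gamma\nabla v_*(y)$ and $\phi(\gamma y)=\phi(y)$ we find $\langle\gamma^Ta-a,\nabla v_*\rangle\equiv0$ for all $\gamma\in\Gamma$. A positive, decaying function is not constant in any direction. Hence $a$ is fixed by $\Gamma$, and $a=0$.
\end{Proof}

\subsection{Existence of spikes}\label{s:3.2}

\begin{Proof}[of Theorem \ref{t:main}]
The right-hand side of \eqref{e:fp} differs from $\B[V,V]=G_0(D)f_0(V)$ by
\[
\Psi_\eps(V)=G_\eps(D)(f_\eps-f_0)(V)+(G_\eps-G_0)(D)f_0(V).
\]
We have $\Psi_\eps(0)=0$. By Lemmas \ref{l:lin} and \ref{l:nl}, the Lipschitz constant $\delta_\eps$ of $\Psi_\eps$ on the ball $\|V\|\le\|V_*\|+1$ tends to zero as $\eps\to0$. With $V=V_*+h$, Lemma \ref{l:nd} turns \eqref{e:fp} into
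\[
h=\cS_\eps(h):=\cL^{-1}\big(\B[h,h]+\Psi_\eps(V_*+h)\big).
\]
On a ball $\|h\|\le\rho\le1$, the map $\cS_\eps$ has Lipschitz constant at most $C(\rho+\delta_\eps)$, and $\|\cS_\eps(0)\|\le C\delta_\eps$, with $C\ge1$ independent of $\rho$ and $\eps$. Fix $\rho=1/(4C)$ and take $\eps$ so small that $C\delta_\eps\le\rho/2$. Then $\cS_\eps$ maps the ball into itself and contracts by a factor $1/2$. Its fixed point satisfies $\|h\|\le2C\delta_\eps\to0$.

Thus $V=V_*+h\in X$ solves \eqref{e:fp} and is nonzero for small $\eps$, and $U_*(x;\mu)=sV(\eps x)$ is a $\Gamma$-invariant solution of \eqref{system} in $H^\ell$. It has the form \eqref{expan} with
\[
w=\langle h,\e\rangle/|\e|^2,\qquad u_\perp(x;\mu)=s\,\Pi V(\eps x),
\]
and $\|w\|_{H^\ell}\to0$. Finally, $\|f_\eps(V)\|$ is bounded by Lemma \ref{l:nl}. So \eqref{e:fp} and Lemma \ref{l:lin} give
\[
\|u_\perp(\cdot/\eps;\mu)\|_{H^\ell}=|s|\,\|\Pi G_\eps(D)f_\eps(V)\|=\rmO(\eps^4)=\rmO(\mu^2).
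\]
\end{Proof}

\section{Application --- a slaved component}\label{s:app}

The following example shows that the transverse estimate is sharp. Let $J$ be the Gaussian with $\widehat J(\xi)=\mathrm{e}^{-|\xi|^2}$, and consider
\[
U_1-J*U_1=-\mu U_1+U_1^2,\qquad U_2=U_1^2.
\]
Hypotheses (L) and (TC) hold with $\Gamma=\mathbf{O}(n)$, $\e=(1,0)^T$, $\e^*=-\e$, $S=2I_n$, $\alpha=1$, and $\beta=-1$. Any solution of the form \eqref{expan} has $U_1(x)=\mu(u_*+w)(\sqrt\mu\,x)$ and $u_\perp=(0,U_1^2)^T$. If $\|w\|_{H^\ell}\to0$, then
\[
\|u_\perp(\cdot/\eps)\|_{L^2}=\mu^2\big(\|u_*^2\|_{L^2}+\rmo(1)\big),\qquad
\|u_\perp\|_{L^2}=\mu^{2-n/4}\big(\|u_*^2\|_{L^2}+\rmo(1)\big).
\]
So the exponent in \eqref{e:est} cannot be improved, and the norm there has to be taken in the long-wave variable, as claimed in Remark \ref{r:norm}.

\section{Discussion}\label{s:d}

\paragraph{Why no reduction is needed.}
Formula \eqref{e:key2} does the work of both the normal form and the Lyapunov--Schmidt step in \cite{ST}. Its leading term has range $\mathrm{span}\,\e$, so the limiting equation and its linearization are scalar automatically. Its remainder is $\rmO(\eps^2)$, which gives the transverse bound after the solution has been found. Only bounded multipliers act on $X$, so no derivatives are lost.

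\paragraph{Uniqueness.}
The radius $\rho$ in Section \ref{s:3.2} does not depend on $\mu$. Hence $U_*$ is the only $\Gamma$-invariant solution whose rescaled profile lies within distance $\rho$ of $V_*$ in $X$. The argument does not classify all small solutions, as center manifolds do when they are available.

\end{document}
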